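\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\B}{B_2^n}
\newcommand{\s}{\mathbb{S}^{n-1}}
\newcommand{\M}{\operatorname{M}_{n,m}(\R)}
\newcommand{\Ko}{\mathcal{K}^n_{(o)}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PP}{\Pi^\circ_{Q,p}}
\newcommand{\G}{\Gamma_{Q,p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eV}{\mathsf{V}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\eA}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Sharp Stability of Higher-Order Inequalities]{Sharp Stability of the Higher-Order $L^p$ Isoperimetric and Sobolev Inequalities}
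\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haddad, Langharst, Putterman, Roysdon and Ye attached to each convex body $Q\subset\R^m$ containing the origin an $L^p$ Petty projection inequality, an $L^p$ Busemann-Petty centroid inequality and an $L^p$ affine Sobolev inequality in $\Rn$. We prove that, for every $p\geq1$, the deficit in their projection inequality is equivalent to the Euclidean $L^p$ isoperimetric deficit in the best linear position. The constants are independent of $Q$ and polynomial in $m$, and a polynomial loss in $m$ is unavoidable. It follows that all three inequalities hold, for all their parameters, with a remainder term of optimal order. The case $m=p=1$ proves Nguyen's conjecture on the stability of the affine Sobolev inequality for functions of bounded variation. As an application, we obtain quadratic stability for the affine Faber-Krahn inequalities.
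\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A set that nearly attains equality in the isoperimetric inequality is nearly a ball. The optimal form of this statement is due to Fusco, Maggi and Pratelli \cite{FMP08}: if $D\subset\Rn$ has positive finite volume and perimeter $S(D)$, then
\begin{equation}\label{eq:FMP}
S(D)\geq n\omega_n^{\frac1n}\vol(D)^{\frac{n-1}n}\left(1+c\,\min_B\frac{\vol(D\triangle B)^2}{\vol(D)^2}\right),
\end{equation}
where $B$ runs over the balls of volume $\vol(D)$. Here $\vol$ is the Lebesgue measure of the ambient space and $\omega_n$ is the volume of the unit ball $\B$. Throughout, $n\geq2$ and $1\leq p<\infty$, and \emph{the letters $c,C,c_0,c_1,\dots$ denote positive constants depending only on $n$ and $p$}; the values of $c$ and $C$ may change from line to line.

The Sobolev inequality has a similar refinement. Let $p<n$, $p^*=\frac{np}{n-p}$, and let $a_{n,p}$ be the sharp Sobolev constant. For $p>1$, put $\mathcal F_p=\{f\in L^{p^*}(\Rn):\nabla f\in L^p\}$ and $U(v)=(1+|v|^{\frac p{p-1}})^{-\frac{n-p}p}$. For $p=1$, put $\mathcal F_1=BV(\Rn)$; integrals of $1$-homogeneous functions of $\nabla f$ then refer to the measure $Df$. The distance from a non-zero $f\in\mathcal F_p$ to the extremal functions is
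\[
e_p(f)=\inf_{b,\lambda,v_0}\frac{\|\nabla(f-bU(\lambda(\cdot-v_0)))\|_p}{\|\nabla f\|_p}\quad(p>1),\qquad
e_1(f)=\inf_{b,B}\left(\frac{\|f-b\mathbf 1_B\|_{1^*}}{\|f\|_{1^*}}\right)^{1^*},
\]
where $b\in\R$, $\lambda>0$, $v_0\in\Rn$, and $B$ is a ball with $\|b\mathbf 1_B\|_{1^*}=\|f\|_{1^*}$. Fusco, Maggi and Pratelli \cite{FMP07} for $p=1$, and Figalli and Zhang \cite{FZ} for $1<p<n$, proved that
\begin{equation}\label{eq:Euclid}
\|\nabla f\|_p\geq a_{n,p}\|f\|_{p^*}\left(1+c\,e_p(f)^{\max\{2,p\}}\right).
\end{equation}

The isoperimetric and Sobolev inequalities can also be strengthened by making them affine invariant. This was done by Petty \cite{Petty} and Zhang \cite{Zhang} for $p=1$, by Lutwak, Yang and Zhang \cite{LYZ00,LYZ02} for $p>1$, and in asymmetric form by Haberl and Schuster \cite{HS1,HS2}. Haddad, Langharst, Putterman, Roysdon and Ye \cite{HLPRY} placed these results in one family. Let $Q\subset\R^m$ be a convex body containing the origin, with support function $h_Q$, and let $\mathbb S^{nm-1}$ be the unit sphere in the space $\M$ of $n\times m$ matrices. They proved that
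\begin{equation}\label{eq:HLPRY}
\mathcal E_p(Q,f):=d_{n,p}(Q)\left(\int_{\mathbb S^{nm-1}}\left(\int_{\Rn}h_Q(\theta^\top\nabla f)^p\,dv\right)^{-\frac{nm}p}d\theta\right)^{-\frac1{nm}}\geq a_{n,p}\|f\|_{p^*},
\end{equation}
where $d_{n,p}(Q)$ is such that $\mathcal E_p(Q,f)=\|\nabla f\|_p$ for radial $f$. The earlier inequalities correspond to $m=1$.

It is natural to ask whether the two improvements \eqref{eq:Euclid} and \eqref{eq:HLPRY} hold simultaneously. The appropriate distance is
\[
e_p^{\mathrm{aff}}(f)=\inf_{A\in SL_n(\R)}e_p(f\circ A).
\]
For $Q=[-1,1]$ and $1<p<n$, the optimal exponent was obtained by Fan, Li and Zhang \cite{FLZ1,FLZ2} and, for $p\geq2$ and with an additional remainder term, by Frank, Li and Yang \cite{FLY}. For $m=p=1$, Nguyen \cite{Nguyen} proved a bound with the remainder $e_1^{\mathrm{aff}}(f)^{1680n}$ and conjectured that the exponent should be $2$. The problem is listed as open in \cite{FLY}, and Lin and Wu \cite{LW} have just solved it for characteristic functions of convex bodies. Our first result settles Nguyen's conjecture and answers the question for all $m$, $Q$ and $p$.

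\begin{theorem}\label{t:Sobolev}
Let $m\in\mathbb N$, $1\leq p<n$, and let $Q\subset\R^m$ be a convex body containing the origin. Every non-zero $f\in\mathcal F_p$ satisfies
\[
\mathcal E_p(Q,f)\geq a_{n,p}\|f\|_{p^*}\left(1+\frac c{m^5}\,e_p^{\mathrm{aff}}(f)^{\max\{2,p\}}\right).
\]
\end{theorem}

Theorem~\ref{t:Sobolev} will be deduced from \eqref{eq:Euclid} by means of a geometric inequality, which is the core of the paper. Let $\Ko$ be the class of convex bodies in $\Rn$ with the origin in their interiors. For $K\in\Ko$ with surface area measure $\sigma_K$, put $d\sigma_{K,p}=h_K^{1-p}d\sigma_K$ and $S_p(K)=\sigma_{K,p}(\s)$. The $(L^p,Q)$-polar projection body and the Petty product of $K$ are
\begin{gather*}
\PP K=\left\{x\in\M:\int_{\s}h_Q(x^\top u)^p\,d\sigma_{K,p}(u)\leq1\right\},\\
\mathcal P(K)=\vol(\PP K)\vol(K)^{\frac{nm}p-m}.
\end{gather*}
The $m$th-order $L^p$ Petty projection inequality of \cite{HLPRY} is $\mathcal P(K)\leq\mathcal P(\B)$.

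\begin{definition}
The projection deficit and the minimal $L^p$ isoperimetric deficit of $K\in\Ko$ are
\[
\delta_{Q,p}(K)=1-\left(\frac{\mathcal P(K)}{\mathcal P(\B)}\right)^{\frac p{nm}},\qquad
\delta_p(K)=1-\sup_{A\in SL_n(\R)}\frac{n\omega_n^{p/n}\vol(K)^{1-p/n}}{S_p(AK)}.
\]
The asymmetry $\alpha_p(K)$ is the infimum of $\vol(K\triangle E)/\vol(K)$ over the ellipsoids $E$ of volume $\vol(K)$, which are required to be origin symmetric if $p>1$.
\end{definition}

\begin{theorem}\label{t:Petty}
For all $m$, $Q$, $p\geq1$ and $K\in\Ko$,
\begin{equation}\label{eq:main}
\frac cm\min\left\{\delta_p(K),m^{-4}\right\}\leq\delta_{Q,p}(K)\leq\delta_p(K).
\end{equation}
In particular, $\delta_{Q,p}(K)\geq c\,m^{-5}\delta_p(K)$ and $\delta_{Q,p}(K)\geq c\,m^{-5}\alpha_p(K)^2$.
\end{theorem}

The upper bound in \eqref{eq:main} is the familiar fact that the affine inequality implies the Euclidean one. The lower bound is a converse: after a linear change of coordinates, the two inequalities are equally stable. Affine energies have been compared with minimal Euclidean ones before, up to multiplicative constants (see \cite{HL} and, in the $m$th-order setting, \cite{Lan}), but such estimates do not bound small deficits from below. For $m=p=1$, the inequality $\delta_{Q,p}\geq c\,\alpha_p^2$ is the theorem of Lin and Wu \cite{LW}. For $m=1$ and general $p$, the best estimate known to us is B\"or\"oczky's \cite{Bor}, which has the exponent $840(n+p)$ in the Banach-Mazur distance.

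The $(L^p,Q)$-centroid body of a compact set $L\subset\M$ of positive volume is given by
\[
h_{\G L}(u)^p=\frac1{\vol(L)}\int_Lh_Q(x^\top u)^p\,dx.
\]
Let $\tilde\alpha(L)$ be the infimum of $\vol(L\triangle A\PP\B)/\vol(L)$ over those $A\in GL_n(\R)$ for which the two sets have equal volume. The Busemann-Petty inequality of \cite{HLPRY} improves as follows.

\begin{theorem}\label{t:BP}
For all $m$, $Q$, $p\geq1$ and every compact set $L\subset\M$ of positive volume,
\[
\frac{\vol(\G L)}{\vol(L)^{1/m}}\geq\frac{\vol(\G\PP\B)}{\vol(\PP\B)^{1/m}}\left(1+\frac c{m^5}\,\tilde\alpha(L)^2\right).
\]
\end{theorem}

For $Q=[-1,1]$ and origin symmetric convex $L$, Mar\'in Sola \cite{MS} obtained a version with B\"or\"oczky's distance and exponent. He deduced affine Faber-Krahn inequalities with the stability exponent $1680(n+p)$ for $p\neq2$; Corollary~\ref{c:FK} below lowers it to $2$. Finally, we describe the extent to which our results are optimal.

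\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item For each choice of $n,m,p$ and $Q$, the exponents of $e_p^{\mathrm{aff}}$, $\alpha_p$ and $\tilde\alpha$ in Theorems~\ref{t:Sobolev}, \ref{t:Petty} and \ref{t:BP} cannot be lowered.
\item If $Q=\operatorname{conv}\{o,e_1,\dots,e_m\}$, then $\delta_{Q,p}(K)\leq Cm^{-\frac2{n+1}}$ for every $K\in\Ko$.
\end{enumerate}
\end{theorem}

Thus the best constant $\gamma$ for which $\delta_{Q,p}\geq\gamma\,\delta_p$ holds for all $Q\subset\R^m$ lies between $cm^{-5}$ and $Cm^{-2/(n+1)}$. We do not determine its exact order.

For $m=1$, the second variation of $\mathcal P$ at the ball can be diagonalized explicitly, and \cite{FLZ1,FLY,LW} rest on computations of this kind. For a general $Q$ there is no formula for the eigenvalues. We bound them by a refinement of the Brascamp-Lieb variance inequality, in which the gain comes from the action of shears on $\M$ and so does not depend on $Q$.

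Section~\ref{sec:geo} contains background and two lemmas on nearly spherical bodies. The spectral gap is established in Section~\ref{sec:pre}. Theorems~\ref{t:Petty} and \ref{t:BP} are proved in Section~\ref{sec:iso}, and Theorem~\ref{t:Sobolev} in Section~\ref{sec:fun}. Each of the last two sections ends with the relevant examples for Theorem~\ref{t:sharp}.

\section{Geometric notions}\label{sec:geo}

Our reference for convex geometry is \cite{Sch}. For $K,M\in\Ko$, the $L^p$ Minkowski inequality states that
\begin{equation}\label{eq:Mink}
\int_{\s}h_M^p\,d\sigma_{K,p}\geq n\vol(K)^{1-\frac pn}\vol(M)^{\frac pn},
\end{equation}
with equality when $M$ is a dilate of $K$. The measure $\sigma_{K,p}$ is weakly continuous in $K\in\Ko$. Given a measure $\nu$ on $\s$ and $A\in SL_n(\R)$, define $A_*\nu$ by $\int g\,d(A_*\nu)=\int g(Au)\,d\nu(u)$ for all continuous $p$-homogeneous $g$ (homogeneity always refers to positive scalars). Then $\sigma_{AK,p}=(A^{-\top})_*\sigma_{K,p}$.

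We write $\sigma$ for the uniform probability measure on $\s$, $\|\cdot\|$ for the norm of $L^2(\sigma)$, and $\nabla_S,\Delta_S$ for the spherical gradient and Laplacian. On the space $\mathcal H_k$ of spherical harmonics of degree $k$, the quadratic form
\[
\mathcal D(\varphi)=\|\nabla_S\varphi\|^2-(n-p)\|\varphi\|^2
\]
has the eigenvalue
\[
\kappa_k=k(k+n-2)-(n-p)=(k-1)(k+n-1)+p-1.
\]
The first lemma provides the test bodies that we will use.

\begin{lemma}\label{l:Wulff}
Let $\eps>0$ be small enough in terms of $n$ and $p$, and let $\varphi:\s\to\R$ be $\eps$-Lipschitz with $\int\varphi\,d\sigma=0$. There is $M\in\Ko$ with $h_M^p\leq1+\varphi$ on $\s$ and
\begin{equation}\label{eq:W1}
(\vol(M)/\omega_n)^{p/n}\geq1-C\eps^2.
\end{equation}
If the $p$-homogeneous extension of $\varphi+\eps$ is convex, then also
\begin{equation}\label{eq:W2}
(\vol(M)/\omega_n)^{p/n}\geq1-\frac1{2p}\mathcal D(\varphi)-C\eps\left(\|\varphi\|^2+\|\nabla_S\varphi\|^2\right).
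\end{equation}
\end{lemma}

\begin{proof}
Note that $|\varphi|\leq2\eps$. Let $M=\{y:\langle y,v\rangle\leq(1+\varphi(v))^{1/p}\text{ for all }v\in\s\}$. For $u,v\in\s$ and $d=|u-v|$, the inequality
\[
\varphi(v)\geq\varphi(u)-\ell(u)d-C\eps d^2
\]
holds with $\ell=\eps$. Under the convexity assumption it also holds, for almost every $u$, with $\ell(u)=|\nabla_S\varphi(u)|\leq\eps$. Indeed, the extension has gradient $\nabla_S\varphi(u)+p(\varphi(u)+\eps)u$ at $u$, and $\langle u,v-u\rangle=-d^2/2$. Since $-\log\langle u,v\rangle\geq d^2/2$, minimizing over $d$ shows that the radial function of $M$ satisfies
\begin{align*}
\log\rho_M(u)&=\inf_{\langle u,v\rangle>0}\left(\frac{\log(1+\varphi(v))}p-\log\langle u,v\rangle\right)\\
&\geq\frac{\log(1+\varphi(u))}p-(1+C\eps)\frac{\ell(u)^2}{2p^2}.
\end{align*}
By Taylor's formula and $\int\varphi\,d\sigma=0$,
\[
\frac{\vol(M)}{\omega_n}=\int\rho_M^n\,d\sigma\geq1-\frac n{2p^2}\left(\|\ell\|^2-(n-p)\|\varphi\|^2\right)-C\eps\left(\|\varphi\|^2+\|\ell\|^2\right).
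\]
Raising to the power $p/n$ gives both assertions.
\end{proof}

Next we pass from \eqref{eq:FMP} to its $L^p$ version. The only issue is to locate the center of the ball.

\begin{lemma}\label{l:asym}
Every $K\in\Ko$ satisfies $\delta_p(K)\geq c\,\alpha_p(K)^2$.
\end{lemma}

\begin{proof}
Both sides are $GL_n(\R)$ invariant and $\alpha_p\leq2$. It therefore suffices to show that $\alpha_p(K)\leq C\sqrt\delta$ if $\vol(K)=\omega_n$ and $\delta=S_p(K)-n\omega_n$ is small. For $r>0$ we have $r^{1-p}\geq1+(p-1)(1-r)+\frac{p(p-1)}2(1-r)_+^2$. Taking $r=h_K$ and integrating against $\sigma_K$ gives
\begin{equation}\label{eq:Sp}
\delta\geq p\,(S(K)-n\omega_n)+\frac{p(p-1)}2\int(1-h_K)_+^2\,d\sigma_K.
\end{equation}
By \eqref{eq:FMP}, some ball $B=y+\B$ has $\vol(K\triangle B)\leq C\sqrt\delta$. This settles the case $p=1$.

Let $p>1$. The point $y$ is interior to $K$, since otherwise $K$ would miss half of $B$. For $z\in\partial K$ with outer unit normal $n_K(z)$, put $r(z)=\langle z-y,n_K(z)\rangle\leq|z-y|$. Decomposing $K$ into cones with apex $y$, we find
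\[
n\vol(K\setminus B)=\int_{\partial K}r(z)\left(1-|z-y|^{-n}\right)_+dz\geq\int_{\partial K}(r(z)-1)_+\,dz=\int(h_{K-y}-1)_+\,d\sigma_K.
\]
Now integrate $\langle-y,\cdot\rangle_+\leq(h_{K-y}-1)_++(1-h_K)_+$ against $\sigma_K$. By \eqref{eq:Sp} and the Cauchy-Schwarz inequality, $|y|\vol_{n-1}(P_{y^\perp}K)\leq C\sqrt\delta$. The projection has measure at least $\frac12\vol(K\cap B)\geq c$. Hence $|y|\leq C\sqrt\delta$, and $\vol(K\triangle\B)\leq C\sqrt\delta$.
\end{proof}

\section{Preliminaries on the $m$th-Order $L^p$ Energies}\label{sec:pre}

\subsection{Connection between three energies}
Fix $m$ and $Q$, and put $\beta=nm/p$, so that $cm\leq\beta<\beta+1\leq Cm$. A finite Borel measure $\nu$ on $\s$ is \emph{admissible} if it is not concentrated on a closed hemisphere and, in the case $p=1$, satisfies $\int u\,d\nu(u)=o$. For such $\nu$, and for $x\in\M$, let
\[
h_x(u)=h_Q(x^\top u)^p=h_{xQ}(u)^p,\qquad W_\nu(x)=\int h_x\,d\nu,\qquad D_\nu=\{W_\nu\leq1\}.
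\]
The function $W_\nu$ is convex, $p$-homogeneous and positive away from the origin, and $\int e^{-W_\nu}dx=\Gamma(\beta+1)\vol(D_\nu)$.

\begin{definition}
The optimal, the $m$th-order, and the minimal Euclidean energy of an admissible measure $\nu$ are
\[
\eV(\nu)=\inf_{\substack{M\in\Ko\\ \vol(M)=\omega_n}}\int h_M^p\,d\nu,\qquad
\eE(\nu)=\left(\frac{\vol(D_\sigma)}{\vol(D_\nu)}\right)^{\frac1\beta},\qquad
\eA(\nu)=\inf_{A\in SL_n(\R)}\int|Au|^p\,d\nu(u).
\]
\end{definition}

The first is the optimal Sobolev norm functional of Lutwak, Yang and Zhang \cite{LYZ06}. All three are $1$-homogeneous and invariant under $\nu\mapsto A_*\nu$, and $\eV\leq\eA$. For $\nu_K=\sigma_{K,p}/(n\omega_n)$, the definitions and \eqref{eq:Mink} give
\begin{equation}\label{eq:dict}
\eV(\nu_K)=\left(\frac{\vol(K)}{\omega_n}\right)^{1-\frac pn},\qquad
\delta_{Q,p}(K)=1-\frac{\eV(\nu_K)}{\eE(\nu_K)},\qquad
\delta_p(K)=1-\frac{\eV(\nu_K)}{\eA(\nu_K)}.
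\end{equation}

Write $W=W_\sigma$, $g_x=h_x/W(x)$ and $N(u)=|u|^p$. If $y$ is a point of largest norm in $xQ$, then $W(x)\geq\int\langle y,u\rangle_+^pd\sigma=c|y|^p$. Consequently,
\begin{equation}\label{eq:Lip}
xQ\subseteq CW(x)^{1/p}\B,\quad\text{and $g_x$ is bounded by $C$ and $C$-Lipschitz on $\s$.}
\end{equation}
Let $\E$ be the expectation for the probability measure on $\M$ with density proportional to $e^{-W}$. Polar coordinates show that $W(x)$ has the Gamma distribution with parameter $\beta$, that it is independent of $g_x$, and that
\begin{equation}\label{eq:Eform}
\eE(\nu)^{-\beta}=\E\left(\int g_x\,d\nu\right)^{-\beta}.
\end{equation}
Since $W(Ox)=W(x)$ for every orthogonal matrix $O$, and $\int g_x\,d\sigma=1$, we also have
\begin{equation}\label{eq:moments}
\E g_x=N,\qquad\E h_x=\beta N,\qquad\E[W(x)h_x]=\beta(\beta+1)N.
\end{equation}

\begin{lemma}\label{l:basic}
The three energies are weakly continuous on the set of admissible measures, and $\eE\leq\eA$. The infimum defining $\eA(\nu)$ is attained. If it is attained at the identity, then $\int\psi\,d\nu=0$ for all $\psi\in\mathcal H_2$.
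\end{lemma}

\begin{proof}
Consider the compact convex sets $P\ni o$ with $\max_{\s}h_P=1$. The functions $h_P^p$ are uniformly bounded and uniformly Lipschitz on $\s$, and $\int h_P^p\,d\nu$ has a positive lower bound. Thus, if $\nu_j\to\nu$ weakly, then $\int h_P^p\,d\nu_j/\int h_P^p\,d\nu\to1$ uniformly in $P$. By scaling, this holds uniformly over all compact convex $P\ni o$ other than $\{o\}$, which gives the continuity of all three energies. The same lower bound shows that $\int|Au|^pd\nu\to\infty$ as $A\to\infty$, so the infimum is attained. If this happens at the identity, differentiation along $e^{tS}$ gives $\int\langle Su,u\rangle d\nu=0$ for every traceless $S$. Finally, Jensen's inequality, \eqref{eq:Eform} and \eqref{eq:moments} give $\eE(\nu)\leq\nu(\s)$; applying this to $A_*\nu$ yields $\eE\leq\eA$.
\end{proof}

\subsection{A variance inequality with a remainder term}
We write $\tau=u_n$ for the last coordinate of $u\in\Rn$, and $\partial_1=\partial/\partial u_1$. For $\chi=0$, the next lemma is the Brascamp-Lieb inequality \cite{BL} in the last row of $x$. The proof follows H\"ormander's duality method, with vector fields in place of gradients as in the work of Ball, Barthe and Naor \cite{BBN}. The fields are taken triangular, like the Knothe map, and this lets us exploit a term that is usually discarded.

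\begin{lemma}\label{l:variance}
Let $a,b,\chi$ be smooth functions on $\Rn\setminus\{o\}$, homogeneous of degrees $0,-1,0$ respectively, with $a$ and $b$ even in $\tau$. Put
\[
Y=ae_1+bu,\qquad Z=(\partial_1a)e_1+(\partial_1b)u,\qquad G(x)=\int\tau\left(\langle Y,\nabla h_x\rangle-bh_x\right)d\sigma.
\]
Then
\[
\frac1\beta\E G^2\leq\int\left(\tau^2\nabla^2N(Y,Y)-2\tau^3\chi\nabla^2N(Z,e_1)+Cm\,\tau^2\chi^2+C\tau^4|\nabla_S\chi|^2\right)d\sigma.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: regularization.} Fix a smooth radial function $\varrho\geq0$ on $\Rn$, depending only on $n$ and $p$, with support in $\{1\leq|u|\leq2\}$ and $\int N\varrho^2du=1$. A $p$-homogeneous function has the same integral against $\varrho^2du$ as against $\sigma$. Let $H$ be the convolution of $h_Q^p$ with a smooth, even, compactly supported probability density on $\R^m$. Then $H$ is smooth and convex, $H\geq h_Q^p$, and all derivatives of $H$ grow at most polynomially. In Steps 2 and 3 we redefine
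\[
h_x(u)=H(x^\top u),\qquad W(x)=\int h_x\varrho^2du,\qquad G(x)=\int\tau\left(\langle Y,\nabla h_x\rangle-bh_x\right)\varrho^2du,
\]
and $\E$ accordingly. The new $W$ dominates the old one, so $e^{-W}$ decays exponentially. This justifies the integrations by parts below.

\emph{Step 2: the last row.} Denote the first and last rows of $x$ by $w,s\in\R^m$. Freeze all rows except $s$, with $w\neq o$, and let $\E'$ be the corresponding conditional expectation. For $\R^m$-valued functions $X_1,X_2$ of $(s,u)$, consider the positive semi-definite form
\[
\form{X_1}{X_2}=\E'\int\tau^2\,\nabla^2H(x^\top u)(X_1,X_2)\,\varrho^2du.
\]
We have $\langle Y,\nabla h_x\rangle=\langle\nabla H(x^\top u),x^\top Y\rangle$ and $x^\top Y=aw+b\,x^\top u$. The substitution $\tau\mapsto-\tau$ shows that $W$ is even and $G$ is odd in $s$, so $\E'G=0$. When $G$ is differentiated, the terms containing $\nabla H$ cancel, and
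\[
\nabla_sG=\int\tau^2\,\nabla^2H(x^\top u)\,x^\top Y\,\varrho^2du,\qquad\nabla_s^2W=\int\tau^2\,\nabla^2H(x^\top u)\,\varrho^2du.
\]

Choose orthonormal coordinates $s_1,\dots,s_m$ with the first axis along $w$. Call a vector field $\xi$ on $\R^m$ \emph{triangular} if each $\xi_i$ is a smooth compactly supported function of the variables $s_i,\dots,s_m$ only. Put $\xi^*=-e^W\operatorname{div}(e^{-W}\xi)$ and $\gamma=\partial_{s_1}\xi_1$. Integration by parts gives
\[
\E'[G\xi^*]=\form{x^\top Y}{\xi},\qquad
\E'(\xi^*)^2=\form\xi\xi+\E'\sum_{i,j}\partial_{s_i}\xi_j\,\partial_{s_j}\xi_i\geq\form\xi\xi+\E'\gamma^2,
\]
because the terms with $i\neq j$ vanish.

The functions $\xi^*$ form a dense subspace of the mean-zero functions in $L^2(e^{-W}ds)$. Indeed, let $\phi$ be orthogonal to all of them, and suppose that $\phi$ does not depend on $s_1,\dots,s_{i-1}$. Testing with fields whose only non-zero component is $\xi_i$ gives $\int\phi\,\partial_{s_i}(\xi_i\mu_i)\,ds_i\cdots ds_m=0$, where $\mu_i=\int e^{-W}ds_1\cdots ds_{i-1}$ is smooth and positive. So $\phi$ does not depend on $s_i$ either, and by induction it is constant. Therefore
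\begin{equation}\label{eq:dual}
\E'G^2=\sup_\xi\E'\left[2G\xi^*-(\xi^*)^2\right]\leq\sup_\xi\left(2\form{x^\top Y}\xi-\form\xi\xi-\E'\gamma^2\right).
\end{equation}

\emph{Step 3: the shear.} Let $\partial_w=\langle w,\nabla_s\rangle$ and $\mathcal L=\partial_w-\tau\partial_1$. The vector field $\mathcal L$ is divergence free in $(s,u)$, and it annihilates $\tau$ and $x^\top u$. Moreover,
\[
\mathcal L(\chi\varrho^2e^{-W})=-\zeta\varrho^2e^{-W},\qquad\text{where}\quad\zeta\varrho=\chi\varrho\,\partial_wW+\tau(\varrho\,\partial_1\chi+2\chi\,\partial_1\varrho).
\]
Hence $\form X{\zeta w}=\form{\mathcal LX}{\chi w}$ for $X=\xi$ and for $X=x^\top Y$. Triangularity gives $\mathcal L\xi=\gamma w$, while $\mathcal L(x^\top Y)=-\tau x^\top Z$. Setting $\Xi=\int\tau^2\chi\,\partial_1^2h_x\,\varrho^2du$, we obtain
\[
\form\xi{\zeta w}=\E'[\gamma\Xi],\qquad\form{x^\top Y}{\zeta w}=-\E'\int\tau^3\chi\nabla^2h_x(Z,e_1)\varrho^2du.
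\]
The last expression under the supremum in \eqref{eq:dual} thus equals
\[
2\form{x^\top Y+\zeta w}\xi-\form\xi\xi-\E'[2\gamma\Xi+\gamma^2],
\]
and completing both squares yields
\begin{equation}\label{eq:squares}
\E'G^2\leq\form{x^\top Y+\zeta w}{x^\top Y+\zeta w}+\E'\Xi^2.
\end{equation}
Let $F=\int\tau^2\chi^2\partial_1^2h_x\,\varrho^2du\geq0$. As $\partial_wh_x=\tau\partial_1h_x$, we have
\[
W_2:=\partial_w^2W=\int\tau^2\partial_1^2h_x\,\varrho^2du,\qquad F_2:=\partial_w^2F=\int\tau^4\chi^2\partial_1^4h_x\,\varrho^2du.
\]
The Cauchy-Schwarz inequality gives $\Xi^2\leq FW_2$, and two integrations by parts give $\E'[F(\partial_wW)^2]=\E'[FW_2+F_2]$. We expand \eqref{eq:squares}, bound $(\zeta\varrho)^2$ by twice the sum of the squares of its two terms, and average over the frozen rows:
\begin{equation}\label{eq:expanded}
\begin{split}
\E G^2\leq{}&\E\int\left(\tau^2\nabla^2h_x(Y,Y)-2\tau^3\chi\nabla^2h_x(Z,e_1)\right)\varrho^2du+3\E[FW_2]\\
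&+2\E F_2+2\E\int\tau^4(\varrho\,\partial_1\chi+2\chi\,\partial_1\varrho)^2\,\partial_1^2h_x\,du.
\end{split}
\end{equation}

\emph{Step 4: conclusion.} After integration by parts in $u$, each of $G,F,F_2,W_2$ and the two integrals in \eqref{eq:expanded} has the form $\int h_x\phi\,du$ with a fixed $\phi\in C_c^\infty(\Rn\setminus\{o\})$. Let the support of the mollifier shrink to the origin. By dominated convergence, \eqref{eq:expanded} holds for the original $h_x$ and $W$, with derivatives in the sense of distributions. Now $F\geq0$, and $W_2=\int h_x\tau^2\partial_1^2(\varrho^2)du\leq CW$ by \eqref{eq:Lip}. Thus \eqref{eq:moments} gives
\[
\E[FW_2]\leq C\beta(\beta+1)\int\tau^2\chi^2\partial_1^2N\,\varrho^2du\leq C\beta m\int\tau^2\chi^2d\sigma.
\]
In the other terms on the right of \eqref{eq:expanded}, taking the expectation replaces $h_x$ by $\beta N$. The first of them becomes $\beta$ times the main term of the lemma, its integrand being $p$-homogeneous. The last two are at most $C\beta\int\tau^4(\chi^2+|\nabla_S\chi|^2)d\sigma$.
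\end{proof}

\subsection{The spectral gap}
The kernel $\E[g_x(u)g_x(v)]$ on $\s\times\s$ is continuous, positive semi-definite and depends only on $\langle u,v\rangle$. By the Funk-Hecke theorem, there are numbers $\lambda_k\geq0$ such that
\begin{equation}\label{eq:lambda}
\E\left[g_x(u)\int g_x\psi\,d\sigma\right]=\lambda_k\psi(u),\qquad\psi\in\mathcal H_k,\ u\in\s.
\end{equation}

\begin{proposition}\label{p:gap}
There is $c_0\in(0,1)$ such that $(\beta+1)\kappa_k\lambda_k\leq p\left(1-\frac{c_0}m\right)$ for all $k\geq1$ with $k\neq2$.
\end{proposition}

\begin{proof}
If $k=p=1$, then $\kappa_k=0$, so we exclude this case. Let $t=u_1/|u|$, let $P_k$ be the polynomial of degree $k$ for which $P_k(t)$ is a zonal harmonic, and put $\eta=P_k'$. The function $\psi=\tau\eta(t)$ on $\s$ is the derivative of $P_k(t)$ along a rotation, so $\psi\in\mathcal H_k$. We use two standard facts. First, $\int\tau^{2j}\phi(t)d\sigma$ is a positive multiple, depending on $n$ and $j$, of $\int_{-1}^1\phi(t)(1-t^2)^{j+\frac{n-3}2}dt$. Second, by Gegenbauer's differential equation,
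\begin{equation}\label{eq:Ij}
I_{j+1}=(k-j)(k+j+n-2)I_j,\qquad\text{where}\quad I_j=\int_{-1}^1\big(P_k^{(j)}\big)^2(1-t^2)^{j+\frac{n-3}2}dt.
\end{equation}

We apply Lemma~\ref{l:variance} with $a=\eta'(t)$ and $b=(\eta(t)-t\eta'(t))/|u|$. On the sphere, $\nabla^2N=p(I+(p-2)u\otimes u)$ and
\[
Y=\eta'\,(e_1-tu)+\eta u=\nabla_S\eta+\eta u,\qquad Z=(1-t^2)\eta''\,(e_1-tu)-t(\eta-t\eta')u.
\]
It follows from \eqref{eq:Ij} that
\[
\int\tau^2\nabla^2N(Y,Y)d\sigma=p\int\tau^2\left((1-t^2)\eta'^2+(p-1)\eta^2\right)d\sigma=p\kappa_k\|\psi\|^2.
\]
Also $\nabla^2N(Z,e_1)=pR(t)$, where
\[
R=(1-t^2)^2\eta''-(p-1)t^2(\eta-t\eta').
\]
Since $\langle\nabla_S\tau,\nabla_S\eta\rangle=-\tau t\eta'$, we have $\Delta_S\psi=\tau\Delta_S\eta-2\tau t\eta'-(n-1)\psi$. Using $\langle u,\nabla h_x\rangle=ph_x$ and integrating by parts, we get
\[
G(x)=\int h_x\left(-\tau\Delta_S\eta+2\tau t\eta'+(p-1)\psi\right)d\sigma=\kappa_kW(x)\int g_x\psi\,d\sigma.
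\]
Thus $\E G^2=\beta(\beta+1)\kappa_k^2\lambda_k\|\psi\|^2$.

Take $\chi=\theta\tau R(t)$ on $\s$, with $\theta>0$, and let $J=\|\tau^2R\|^2$. Since $\tau\chi$ is a polynomial of degree at most $k+3$, we have $\|\nabla_S(\tau\chi)\|\leq Ck\|\tau\chi\|$. The identity $\tau^2\nabla_S\chi=\tau\nabla_S(\tau\chi)-\tau\chi\nabla_S\tau$ then gives $\|\tau^2\nabla_S\chi\|^2\leq Ck^2\theta^2J$. Lemma~\ref{l:variance} becomes
\[
(\beta+1)\kappa_k^2\lambda_k\|\psi\|^2\leq p\kappa_k\|\psi\|^2-2p\theta J+C(m+k^2)\theta^2J.
\]
For the best $\theta$, the last two terms add up to $-cJ/(m+k^2)$. As $0<\kappa_k\leq Ck^2$ and $m+k^2\leq2mk^2$, it remains to prove that
\begin{equation}\label{eq:J}
J\geq ck^4\|\psi\|^2.
\end{equation}

The coefficient of $t^{k+1}$ in $R$ is $(k-2)(k+p-2)\neq0$ times the leading coefficient of $\eta$. So $J>0$, and it suffices to treat large $k$. Up to a factor, $\eta''$ is one of the orthonormal polynomials $q_j$ for the weight $(1-t^2)^r$, $r=\frac{n+3}2$. These satisfy $tq_j=b_{j+1}q_{j+1}+b_jq_{j-1}$ with $b_j^2=\frac{j(j+2r)}{4(j+r)^2-1}\leq\frac14$. Hence $t^2$ has mean at most $\frac12$ for the probability measure $\eta''^2(1-t^2)^rdt/I_3$, and by Jensen's inequality $(1-t^2)^3$ has mean at least $\frac18$. Together with \eqref{eq:Ij}, this gives
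\begin{gather*}
\|\tau^2(1-t^2)^2\eta''\|^2\geq cI_3\geq ck^4\|\psi\|^2,\\
\|\tau^2t^2(\eta-t\eta')\|^2\leq C(I_1+I_2)\leq Ck^2\|\psi\|^2.
\end{gather*}
The triangle inequality proves \eqref{eq:J} for large $k$.
\end{proof}

\section{On Quantitative $m$th-Order Isoperimetric Inequalities}\label{sec:iso}

\subsection{The Petty and Busemann-Petty inequalities}
We begin with small deficits. The measure $\nu$ may be singular, so we do not expand $\eV(\nu)$. We bound it from above with one test body, a linearization of the centroid body of $D_\nu$. The use of that centroid body goes back to \cite{LYZ00,HJM}.

\begin{proposition}\label{p:local}
There are $c_1,c_2\in(0,1)$ with the following property. Let $\nu$ be admissible, with $\eA(\nu)=\nu(\s)=1$ and $\eV(\nu)\geq1-\delta$, where $0\leq\delta\leq c_1m^{-4}$. Then
\[
\left|\frac{W_\nu}W-1\right|\leq C\sqrt\delta\qquad\text{and}\qquad\eE(\nu)\geq1-\delta+\frac{c_2}m\delta.
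\]
\end{proposition}

\begin{proof}
The case $\delta=0$ follows by letting $\delta\downarrow0$, so assume $\delta>0$. If $\varphi$ and $M$ are as in Lemma~\ref{l:Wulff} and $(\vol(M)/\omega_n)^{p/n}\geq1-z$ with $z\geq0$, then the definition of $\eV$ gives $1+\int\varphi\,d\nu\geq(1-\delta)(1-z)$. Hence
\begin{equation}\label{eq:test}
-\int\varphi\,d\nu\leq\delta+z.
\end{equation}
Let $T(x)=W_\nu(x)/W(x)-1=\int g_x\,d(\nu-\sigma)$. By \eqref{eq:Lip} and \eqref{eq:W1}, we may take $\varphi=\pm\sqrt\delta(g_x-1)$ and $z=C\delta$. This proves $|T|\leq C\sqrt\delta$.

By \eqref{eq:moments}, $\E T=0$. Now put
\[
q=(\beta+1)\E T^2,\qquad\varphi=-(\beta+1)\E[T(x)g_x],\qquad\eps=Cm\sqrt\delta,
\]
with $C$ so large that $(\beta+1)|T|\leq\eps$ and $\varphi$ is $\eps$-Lipschitz. Then $\int\varphi\,d\sigma=0$ and $\int\varphi\,d\nu=-q$. The $p$-homogeneous extension of $\varphi+\eps$ is $\E[(\eps-(\beta+1)T)g_x]$, which is convex. So \eqref{eq:W2} applies if $c_1$ is small.

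Let $(\psi_j)$ be an orthonormal basis of $L^2(\sigma)$ with $\psi_j\in\mathcal H_{k_j}$, and let $\hat\nu_j=\int\psi_j\,d(\nu-\sigma)$. By Lemma~\ref{l:basic} and admissibility, $\hat\nu_j=0$ if $k_j\in\{0,2\}$ or $k_j=p=1$. By \eqref{eq:lambda}, the random variables $X_j=\int g_x\psi_j\,d\sigma$ are orthogonal, $\E X_j^2=\lambda_{k_j}$, and $\E[TX_j]=\lambda_{k_j}\hat\nu_j$. Bessel's inequality gives $\sum_j\lambda_{k_j}\hat\nu_j^2\leq\E T^2$. Therefore, by Proposition~\ref{p:gap},
\[
\mathcal D(\varphi)=(\beta+1)^2\sum_j\kappa_{k_j}\lambda_{k_j}^2\hat\nu_j^2\leq p\left(1-\frac{c_0}m\right)q.
\]
The degrees that occur in $\varphi$ satisfy $1+k(k+n-2)\leq C\kappa_k$, so also $\|\varphi\|^2+\|\nabla_S\varphi\|^2\leq Cq$. Thus \eqref{eq:test} holds with $z=(1-\frac{c_0}m+C\eps)\frac q2$; that is,
\begin{equation}\label{eq:lower}
\left(1+\frac{c_0}m-C\eps\right)\frac q2\leq\delta.
\end{equation}
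On the other hand, Taylor's formula gives $(1+T)^{-\beta}\leq1-\beta T+(1+C\eps)\frac{\beta(\beta+1)}2T^2$. By \eqref{eq:Eform},
\begin{equation}\label{eq:upper}
\eE(\nu)\geq\left(1+\beta(1+C\eps)\frac q2\right)^{-1/\beta}\geq1-(1+C\eps)\frac q2.
\end{equation}
Since $\eps\leq C\sqrt{c_1}/m$, we can choose $c_1$ so that both terms $C\eps$ are at most $c_0/(4m)$. The claim then follows from \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

To treat large deficits, we deform the body by continuous Steiner symmetrization until Proposition~\ref{p:local} applies. This way of globalizing a local estimate is due to Christ \cite{Christ}, and was used for the Sobolev inequality in \cite{DEFFL}. Given $v\in\s$, write
\[
K=\{z+\tau v:z\in P_{v^\perp}K,\ -g_{-1}(z)\leq\tau\leq g_1(z)\},
\]
with $g_{\pm1}$ concave. For $|t|\leq1$, let $g_t=\frac{1+t}2g_1+\frac{1-t}2g_{-1}$, and let $K_t$ be the body between the graphs of $-g_{-t}$ and $g_t$. This is a continuous path of constant volume in $\Ko$, with $K_1=K$ and $K_0$ the Steiner symmetral of $K$. The next lemma is a continuous version of the symmetrization argument in \cite{LYZ00,HLPRY}.

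\begin{lemma}\label{l:Steiner}
For $K\in\Ko$ and $|t|\leq1$, one has $\delta_{Q,p}(K_t)\leq\delta_{Q,p}(K)$.
\end{lemma}

\begin{proof}
We may assume $v=e_n$. Let $s$ be the last row of $x$, and put $\langle g_t\rangle(z)=g_t(z)-\langle z,\nabla g_t(z)\rangle\geq g_t(o)>0$. Parametrizing the two graphs gives
\[
n\omega_nW_{\nu_{K_t}}(x)=\sum_\pm\int_{P_{v^\perp}K}h_Q\left(\pm s-x^\top\nabla g_{\pm t}(z)\right)^p\langle g_{\pm t}\rangle(z)^{1-p}\,dz+\Psi(x),
\]
where $\Psi$ is the contribution of the part of $\partial K_t$ lying over the relative boundary of $P_{v^\perp}K$. There the normals lie in $v^\perp$, and the support function and chord lengths do not change with $t$. So $\Psi$ depends on neither $t$ nor $s$.

The function $(y,r)\mapsto h_Q(y)^pr^{1-p}$ is convex on $\R^m\times(0,\infty)$. Hence, when the other rows are fixed, $W_{\nu_{K_t}}(x)$ is an even convex function of $(t,s)$. By Pr\'ekopa's theorem, $t\mapsto\int\exp(-W_{\nu_{K_t}})ds$ is even and log-concave, so it is smallest at $t=\pm1$. Integrating over the other rows gives $\vol(\PP K_t)\geq\vol(\PP K)$.
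\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Petty}]
The upper bound follows from \eqref{eq:dict} and Lemma~\ref{l:basic}. Suppose that $\delta_p(K)\leq c_1m^{-4}$. Some multiple $\nu$ of some $A_*\nu_K$ has $\eA(\nu)=\nu(\s)=1$, and then $\eV(\nu)=1-\delta_p(K)$ and $\eE(\nu)\leq1$. Proposition~\ref{p:local} gives
\begin{equation}\label{eq:local}
\delta_{Q,p}(K)=\frac{\eE(\nu)-\eV(\nu)}{\eE(\nu)}\geq\frac{c_2}m\delta_p(K).
\end{equation}

Suppose instead that $\delta_p(K)>c_1m^{-4}$. Choose successive Steiner symmetrals of $K$ that converge to a ball centered at the origin. The deficit $\delta_p$ is continuous on $\Ko$ by Lemma~\ref{l:basic}, and it vanishes at that ball. Hence one of the paths joining consecutive symmetrals contains a body $K'$ with $\delta_p(K')=c_1m^{-4}$. By Lemma~\ref{l:Steiner} and \eqref{eq:local},
\[
\delta_{Q,p}(K)\geq\delta_{Q,p}(K')\geq c_1c_2m^{-5}.
\]
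This proves \eqref{eq:main}. The last assertions follow from $\delta_p\leq1$ and Lemma~\ref{l:asym}.
\end{proof}

The centroid inequality is derived from the projection inequality by duality, as in \cite{HLPRY}, but we keep track of both remainders.

\begin{proof}[Proof of Theorem~\ref{t:BP}]
By adding a small ball to $L$ and letting its radius tend to zero, we may assume that $o\in\operatorname{int}L$. Then $K=\G L\in\Ko$. Since $\G(AL)=A\G L$, the statement is $GL_n(\R)$ invariant. So we may assume that $\vol(K)=\omega_n$ and that $\nu=\nu_K$ satisfies $\eA(\nu)=\nu(\s)$.

Let $\Theta(L)$ be the quotient $\vol(\G L)/\vol(L)^{1/m}$ divided by its value at $\PP\B$, or equivalently at the dilate $D_\sigma$. The mean of $W$ over $D_\sigma$ is $\frac\beta{\beta+1}$, so $\G D_\sigma=(\frac\beta{\beta+1})^{1/p}\B$. Choose $r$ so that $D=rD_\nu$ has the volume of $L$. Then
\[
\Theta(L)^{\frac pn}=\frac{\beta+1}\beta\left(\frac{\vol(D_\sigma)}{\vol(L)}\right)^{\frac1\beta}=\frac{\beta+1}\beta\,\frac{\eE(\nu)}{r^p}.
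\]
Let $a=\vol(L\setminus D)/\vol(L)\in[0,1]$. The function $(W_\nu/r^p)^\beta$ pushes $dx/\vol(L)$ forward to the Lebesgue measure on $[0,\infty)$, and $D$ is the set where it is at most $1$. By Fubini's theorem, the mean of $W_\nu$ over $L$ is $\int h_K^p\,d\nu=1$. Hence
\begin{align*}
\frac1{r^p}=\frac1{\vol(L)}\int_L\frac{W_\nu}{r^p}\,dx&\geq\frac\beta{\beta+1}+\frac1{\vol(L)}\int_{L\setminus D}\left(\frac{W_\nu}{r^p}-1\right)dx\\
&\geq\frac\beta{\beta+1}+\int_1^{1+a}(y^{1/\beta}-1)\,dy\geq\frac\beta{\beta+1}+\frac{a^2}{4\beta}.
\end{align*}
As $\eE(\nu)=(1-\delta_{Q,p}(K))^{-1}$, we conclude that
\begin{equation}\label{eq:Theta}
\Theta(L)^{\frac pn}\geq1+\delta_{Q,p}(K)+\frac{a^2}{4\beta}.
\end{equation}

Put $\delta=\delta_p(K)$. If $\delta>c_1m^{-4}$, the theorem follows from \eqref{eq:main}, because $\tilde\alpha\leq2$. Otherwise, let $D'$ be the dilate of $D_\sigma$ with the volume of $L$. The first estimate in Proposition~\ref{p:local} gives $(1-C\sqrt\delta)D'\subseteq D$, and so $\vol(D\triangle D')\leq Cm\sqrt\delta\vol(L)$. By \eqref{eq:local},
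\[
\tilde\alpha(L)^2\leq\big(2a+Cm\sqrt\delta\big)^2\leq Ca^2+Cm^3\delta_{Q,p}(K),
\]
and \eqref{eq:Theta} completes the proof.
\end{proof}

\subsection{Extremal examples}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(1) for $\alpha_p$ and $\tilde\alpha$]
The first example is the standard one, also used in \cite{LW}. Fix a non-zero $\psi\in\mathcal H_4$, and for small $t>0$ let $K^t$ be the convex body with radial function $(1+t\psi)^{1/n}$. It has volume $\omega_n$. The function $S_p(K^t)$ is smooth in $t$ and minimal at $t=0$, so $\delta_{Q,p}(K^t)\leq\delta_p(K^t)=O(t^2)$. An ellipsoid $E=y+(I+S)\B$ close to $\B$, with $S$ symmetric, satisfies
\[
\rho_E(u)^n=1+n\langle y,u\rangle+n\langle Su,u\rangle+O(|y|^2+|S|^2).
\]
If $\vol(K^t\triangle E)\leq t$, then $\vol(E\triangle\B)=O(t)$, which forces $|y|+|S|=O(t)$. Then $\int(\rho_{K^t}^n-\rho_E^n)\psi\,d\sigma=t\|\psi\|^2+O(t^2)$. Consequently, for small $t$,
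\begin{equation}\label{eq:far}
\vol(K^t\triangle E)\geq ct\qquad\text{for every ellipsoid }E.
\end{equation}

For the centroid inequality, let $L_t=\{W^\beta\leq1-t\}\cup\{1\leq W^\beta\leq1+t\}$, which has the volume of $D_\sigma$. Since $\eV(\sigma)=1$,
\[
\left(\frac{\vol(\G L_t)}{\omega_n}\right)^{\frac pn}\leq\int h_{\G L_t}^p\,d\sigma=\frac1{\vol(L_t)}\int_{L_t}W\,dx=\frac\beta{\beta+1}+O(t^2).
\]
So $\Theta(L_t)\leq1+O(t^2)$. In the coordinate $W^\beta$, a star body meets each ray in an interval $[0,r]$, and this differs from $[0,1-t]\cup[1,1+t]$ by a set of length at least $t$. Hence $\tilde\alpha(L_t)\geq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(2)]
Here $xQ$ is the convex hull of the origin and the columns of $x$. Let $\vol(K)=\omega_n$. If all columns lie in $K$, then $W_{\nu_K}(x)\leq\int h_K^p\,d\nu_K=1$. Thus $\vol(D_{\nu_K})\geq\omega_n^m$.

Bronshtein's theorem \cite{Bro} states that, for $0<\eps\leq1$, the compact convex subsets of a fixed ball have an $\eps$-net in the Hausdorff metric with at most $\exp(C\eps^{-(n-1)/2})$ elements. By \eqref{eq:Lip}, the family $\{xQ:x\in D_\sigma\}$ contains an $\eps$-net $\{P_i\}$ of such a size. Since $\int h_{P_i+\eps\B}^p\,d\sigma\leq(1+\eps)^p$ and $\eV(\sigma)=1$, we have $\vol(P_i+\eps\B)\leq(1+\eps)^n\omega_n$. The sets $(P_i+\eps\B)^m$ cover $D_\sigma$, so
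\[
\delta_{Q,p}(K)\leq\log\eE(\nu_K)\leq\frac1\beta\left(C\eps^{-\frac{n-1}2}+nm\eps\right).
\]
Take $\eps=m^{-2/(n+1)}$.
\end{proof}

\section{Applications to Function Spaces}\label{sec:fun}

\subsection{From Euclidean to affine stability}
Put $\mathcal F_p=W^{1,p}(\Rn)$ for $p\geq n$. Following \cite{LYZ06}, we associate with a non-zero $f\in\mathcal F_p$ the measure $\nu_f$ on $\s$ such that $\int g\,d\nu_f=\int g(\nabla f)\,dv$ for all continuous $p$-homogeneous $g$. It is admissible. Indeed, a non-zero function in $L^r$, $r<\infty$, cannot be monotone in a fixed direction, and $Df(\Rn)=o$ for $f\in BV(\Rn)$. By polar coordinates and a change of variables,
\[
\eE(\nu_f)=\mathcal E_p(Q,f)^p,\qquad\eA(\nu_f)=\min_{A\in SL_n(\R)}\|\nabla(f\circ A)\|_p^p.
\]

\begin{proposition}\label{p:transfer}
Let $f\in\mathcal F_p$ be non-zero, and let $A\in SL_n(\R)$ minimize $\|\nabla(f\circ A)\|_p$. Suppose that $0\leq\Lambda\leq\int h_M(\nabla f)^p\,dv$ for every $M\in\Ko$ of volume $\omega_n$. Then
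\[
1-\frac\Lambda{\mathcal E_p(Q,f)^p}\geq\frac c{m^5}\left(1-\frac\Lambda{\|\nabla(f\circ A)\|_p^p}\right).
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{t:Petty} and \eqref{eq:dict}, the inequality
\begin{equation}\label{eq:measures}
1-\frac{\eV(\nu)}{\eE(\nu)}\geq\frac c{m^5}\left(1-\frac{\eV(\nu)}{\eA(\nu)}\right)
\end{equation}
holds, with $c\leq1$, whenever $\nu$ is a multiple of $\sigma_{K,p}$ for some $K\in\Ko$. For $p=1$, every admissible measure is of this form, by Minkowski's existence theorem. For $p>1$, every admissible measure with finite support is of this form, by the solution of the volume-normalized $L^p$ Minkowski problem for polytopes \cite{HLYZ}. By Lemma~\ref{l:basic}, \eqref{eq:measures} extends to all admissible measures, and in particular to $\nu_f$. The asserted inequality is affine in $\Lambda$, and it holds at $\Lambda=0$ and at $\Lambda=\eV(\nu_f)$. Hence it holds in between.
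\end{proof}

For $f\geq0$ in $W^{1,p}(\Rn)$, with symmetric decreasing rearrangement $f^\star$, the anisotropic P\'olya-Szeg\H{o} inequality \cite{AFTL,VS} says that $\Lambda=\|\nabla f^\star\|_p^p$ satisfies the hypothesis. Proposition~\ref{p:transfer} thus adds a remainder term to the $m$th-order P\'olya-Szeg\H{o} principle of Langharst, Roysdon and Zhao \cite{LRZ}. Here is one consequence. For a bounded open set $\Omega$, let $\Lambda_{p,q}(\Omega)$ be the infimum of $\|\nabla f\|_p^p$ over $f\in W_0^{1,p}(\Omega)$ with $\|f\|_q=1$. Let $\Omega^\star$ be a ball of the same volume, and define $\alpha_1(\Omega)$ as for convex bodies.

\begin{corollary}\label{c:FK}
Let $p>1$ and $1\leq q<p^*$, where $p^*=\infty$ if $p\geq n$. There is $\gamma=\gamma(n,p,q)>0$ such that every non-negative $f\in W_0^{1,p}(\Omega)$ with $\|f\|_q=1$ satisfies
\[
\mathcal E_p(Q,f)^p\geq\Lambda_{p,q}(\Omega^\star)\left(1+\gamma m^{-5}\alpha_1(\Omega)^2\right).
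\]
If $Q=-Q$, the sign condition can be dropped.
\end{corollary}

\begin{proof}
Since $\Lambda=\Lambda_{p,q}(\Omega^\star)\leq\|\nabla f^\star\|_p^p$, Proposition~\ref{p:transfer} applies. The quantitative Faber-Krahn inequality \cite{BDV,FuZ} bounds $\Lambda_{p,q}(\Omega)/\Lambda_{p,q}(\Omega^\star)-1$ from below by a constant $\gamma'(n,p,q)>0$ times $\min_B\vol(\Omega\triangle B)^2/\vol(\Omega)^2$, with $B$ as in \eqref{eq:FMP}. For the set $A^{-1}\Omega$ it gives $\|\nabla(f\circ A)\|_p^p\geq\Lambda(1+\gamma'\alpha_1(\Omega)^2)$, and the claim follows because $\alpha_1\leq2$. If $Q=-Q$, then $f$ and $|f|$ have the same energy.
\end{proof}

\subsection{The quantitative $m$th-order $L^p$ affine Sobolev inequalities}

\begin{proof}[Proof of Theorem~\ref{t:Sobolev}]
The anisotropic Sobolev inequality (see \cite{AFTL,CNV} and \cite[Section~5.2]{HLPRY}) states that
\[
\int h_M(\nabla f)^p\,dv\geq\Lambda:=a_{n,p}^p\|f\|_{p^*}^p
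\]
for every $M\in\Ko$ of volume $\omega_n$. It extends from smooth compactly supported functions to $\mathcal F_p$ by truncation and mollification. Let $A$ be as in Proposition~\ref{p:transfer}, and apply \eqref{eq:Euclid} to $f\circ A$. Since $e_p^{\mathrm{aff}}(f)\leq e_p(f\circ A)\leq4$,
\[
1-\frac\Lambda{\|\nabla(f\circ A)\|_p^p}\geq c\,e_p^{\mathrm{aff}}(f)^{\max\{2,p\}}.
\]
The theorem follows from Proposition~\ref{p:transfer} and the inequality $(1-y)^{-1/p}\geq1+y/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(1) for $e_p^{\mathrm{aff}}$]
As $\mathcal E_p(Q,f)\leq\|\nabla f\|_p$, it suffices to find functions $f_t$ for which, as $t\downarrow0$,
\[
\frac{\|\nabla f_t\|_p}{\|f_t\|_{p^*}}=a_{n,p}+O\big(t^{\max\{2,p\}}\big)\qquad\text{and}\qquad\liminf\frac{e_p^{\mathrm{aff}}(f_t)}t>0.
\]
For $p=1$, take $f_t=\mathbf 1_{K^t}$, with $K^t$ from Section~\ref{sec:examples}. Then $\int|f_t-b\mathbf 1_E|^{1^*}$ is at least $c\vol(K^t\triangle E)$ if $b\geq\frac12$, and at least $c$ otherwise. Now use \eqref{eq:far}.

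For $p>1$ we use perturbations of the kind considered in \cite{FZ}. Let $f_t=U+t\phi(\cdot-y_t)$, where $\phi\geq0$ is smooth, non-zero and supported in $\B$, and $|y_t|\geq4$. If $p\leq2$, keep $y_t$ fixed; the Sobolev quotient is then smooth in $t$ and minimal at $t=0$. If $p>2$, take $|y_t|$ so large that $|\nabla U|\leq t$ on $y_t+\B$; then $\|\nabla f_t\|_p^p\leq\|\nabla U\|_p^p+O(t^p)$ and $\|f_t\|_{p^*}\geq\|U\|_{p^*}$. The first requirement holds in both cases.

Suppose that $e_p^{\mathrm{aff}}(f_t)=o(t)$ along a sequence. Choose $A$ and a Euclidean extremal $g$, depending on $t$, with $\|\nabla(f_t\circ A-g)\|_p=\eps_t\|\nabla(f_t\circ A)\|_p$ and $\eps_t=o(t)$. The Sobolev inequality and $\|\nabla g\|_p=a_{n,p}\|g\|_{p^*}$ give $(1-2\eps_t)\|\nabla(f_t\circ A)\|_p\leq a_{n,p}\|f_t\|_{p^*}$, and hence
\[
\|f_t-g\circ A^{-1}\|_{p^*}=o(t).
\]
Write $g\circ A^{-1}=bU(S(\cdot-v_0))$ with $S$ positive definite. These functions tend to $U$ in $L^{p^*}$. Comparing their superlevel sets, which are ellipsoids, at two levels shows that $(b,S,v_0)\to(1,I,o)$. On the annulus $1\leq|v|\leq2$ we have $f_t=U$, and the derivatives of $bU(S(\cdot-v_0))$ with respect to the parameters at $(1,I,o)$ are linearly independent there. Therefore $(b,S,v_0)=(1,I,o)+o(t)$. It follows that $g\circ A^{-1}=U+o(t)$ uniformly on $y_t+\B$, so that $t\|\phi\|_{p^*}=o(t)$. This is a contradiction.
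\end{proof}

\end{document}
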